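\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[One-Dimensional Besicovitch-Type Sets]{One-Dimensional Besicovitch-Type Sets: Curves and a Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to sets of length zero, all planar Borel sets $\Gamma$ of positive finite length whose rotations can be translated into a single set of Hausdorff dimension $1$. The criterion is a Liouville-type approximation by circles. We show that $\Gamma$ can be connected, and even a convex $C^{2,1/24}$ arc with strictly increasing curvature. For packing dimension, only concentric circles occur.
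\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A planar set containing a unit segment in each direction can have area zero, but by a theorem of Davies \cite{D} its Hausdorff dimension is $2$. One can replace the segment by another set $\Gamma\subset\C$. We call $B$ a \emph{$\Gamma$-Besicovitch set} if for every $\theta$ some translate of $e^{i\theta}\Gamma$ lies in $B$. If only $\cH^1$-almost all of the translate has to lie in $B$, we follow \cite{ACH} and call $B$ an \emph{almost $\Gamma$-Besicovitch set}.

Chang and Cs\"ornyei \cite{CC} constructed almost $\Gamma$-Besicovitch sets of area zero for rectifiable $\Gamma$. They also observed that dimension $1$ is possible when $\Gamma$ is a countable union of circles. On the other hand, a $C^3$ curve other than a circular arc forces dimension $2$; as explained in \cite{ACH}, this follows from \cite{Z,PYZ}. For graphs over nearly self-similar Cantor sets of dimension $s$, the lower bound $\min(2-s^2,1/s)$ is proved in \cite{ACH}.

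Cs\"ornyei asked whether dimension less than $2$ can occur for a rectifiable set with parallel tangents. Altaf \cite{A} showed that even dimension $1$ occurs. The example in \cite{A} has positive length and is the graph of a monotone function on a null Cantor set of any given dimension $s\in[0,1]$. In particular it is totally disconnected. Two questions remain. Which sets have $1$-dimensional Besicovitch sets? Can a curve containing no circular arc be one of them? We answer the first up to sets of length zero, and the second affirmatively.

Write $A(p,R,w)=\{z:\big||z-p|-R\big|\le w\}$, and call $w>0$ the width of this annulus. For $0<\eps<1$, a finite family of annuli $A(p_j,R_j,w_j)$ is \emph{$\eps$-admissible} if
\begin{align}
&\textstyle\sum_j w_j^{\eps}\le\eps,\label{A1}\\
&|p_j|+R_j\le w_j^{-\eps}\quad\text{for all }j,\label{A2}\\
&w_j\le w_k^{1/\eps}\quad\text{whenever }p_j\ne p_k\text{ and }w_j\le w_k.\label{A3}
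\end{align}
Thus the annuli are few, they are not too flat, and different centers are used at widely separated scales. Our main result needs no rectifiability assumption.

\begin{theorem}\label{main}
Let $\Gamma\subset\C$ be a Borel set with $0<\cH^1(\Gamma)<\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a $1$-dimensional almost $\Gamma$-Besicovitch set.
\item There is a $1$-dimensional $\Gamma'$-Besicovitch set for some $\Gamma'\subset\Gamma$ with $\cH^1(\Gamma\setminus\Gamma')=0$.
\item For every $0<\eps<1$, some $\eps$-admissible family covers $\Gamma$ except for a set of length at most $\eps$.
\end{enumerate}
\end{theorem}

In the next theorem no set is discarded. A gauge is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$. A measure has dimension $s$ if it is carried by a set of dimension $s$ and vanishes on all sets of smaller dimension.

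\begin{theorem}\label{curves}
Let $h$ be a gauge with $h(r)/r\to0$ as $r\to0$. There are curves $\Gamma$ of both of the following kinds which have a compact $\Gamma$-Besicovitch set $B$ with $\cH^h(B)=0$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is the graph of a continuous strictly increasing function $f$ on $[0,1]$, whose Stieltjes measure $df$ is singular and has any prescribed dimension $s\in[0,1]$.
\item $\Gamma$ is a convex arc of class $C^{2,1/24}$ with strictly increasing curvature.
\end{enumerate}
Moreover, for every $0<\alpha<1$, some convex $C^{2,\alpha}$ arc with strictly increasing curvature has a Besicovitch set of dimension at most $1+\alpha<2$.
\end{theorem}

The third theorem limits how far this can be taken.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that the following hold for $\Gamma$ as in Theorem \ref{main}.
\begin{enumerate}[label=(\roman*)]
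\item An almost $\Gamma$-Besicovitch set of packing dimension $1$ exists if and only if almost all of $\Gamma$ lies on concentric circles whose radii form a set of packing dimension $0$.
\item Let $\Gamma$ be a rectifiable curve not contained in a circle, or a rectifiable set with parallel tangents almost everywhere. Then every almost $\Gamma$-Besicovitch set has packing dimension at least $1+c$, and its length is not $\sigma$-finite.
\item Let $\Gamma$ be a $C^2$ arc with non-constant curvature. If the curvature is absolutely continuous, or H\"older of order $1-c$, then every $\Gamma$-Besicovitch set has dimension at least $1+c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{curves} (i) contains the theorem of \cite{A}. Restrict $df$ to a compact Lebesgue null set of dimension $s$ and positive $df$-measure. The support of the restriction is a null Cantor set of dimension $s$, and the part of the graph above it has positive length. By Theorem \ref{lower} (ii), Theorem \ref{curves} fails for $h(r)=r$, and neither it nor the theorem of \cite{A} holds for packing dimension.
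\end{remark}

\begin{remark}
One cannot take $\Gamma'=\Gamma$ in Theorem \ref{main}. Let $\Gamma$ be an arc of length $1$ with curvature $1+f$, where $f$ is the Cantor function of a symmetric self-similar Cantor set of dimension in $(1-c,1)$. Almost all of $\Gamma$ lies on countably many circles, so Theorem \ref{main} (i) holds. Yet Theorem \ref{lower} (iii) applies. So the two notions of Besicovitch set can give different dimensions, contrary to the expectation expressed in \cite{ACH}. We do not have a characterization which takes null sets into account. Nor do we determine the best H\"older exponent in Theorem \ref{curves} (ii), which lies between $1/24$ and $1-c$.
\end{remark}

The use of a new center of rotation at each of a lacunary sequence of scales comes from \cite{A}. Moving the centers onto a grid is a quantitative form of the observation on circles in \cite{CC}. The Baire category framework is that of \cite{Ko,CCHK} (see also \cite{BFK}), and Lemma \ref{lattice} adapts the lattice examples for projections in \cite{KM}. Section \ref{one} proves a continuous analogue of the structure theorems for rich transformations which go back to Elekes; see \cite{Mu,MP}, and \cite{H} for a related entropy theorem. It uses the circle-by-circle Fourier decomposition found in \cite{LV}, and the dependent random choice argument of \cite{G}.

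\medskip
\noindent\textbf{Notation} We identify the plane with $\C$, with real inner product $\langle\cdot,\cdot\rangle$, and put $\T=\mathbb R/2\pi\Z$. We write $|E|$ for Lebesgue measure. On $\T^d$, measures and integrals are normalized to total mass $1$. The closed disc is $D(x,r)$, and $E(r)$ is the closed $r$-neighborhood of $E$. Length means $\cH^1$, dimension means Hausdorff dimension, and $\dim_P$ is packing dimension. The content $\cH^h_\infty(E)$ is the infimum of $\sum h(\operatorname{diam}U_j)$ over open covers of $E$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are absolute unless we say otherwise.

\section{Construction of the Curves}\label{sec:curves}
We will choose the curve and the motions together. Give the group of motions $z\mapsto e^{i\theta}z+v$ the metric of $\T\times\C$. Let $\mathcal S$ be the space of compact sets of motions which contain a motion of every angle $\theta$. It is complete in the Hausdorff metric. For $S\in\mathcal S$ and compact $\Gamma$, the set
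$$S\Gamma=\{g(z):g\in S,\ z\in\Gamma\}$$
is a compact $\Gamma$-Besicovitch set, and it depends continuously on $(S,\Gamma)$.

Let $\omega$ be a continuous increasing concave function on $[0,1]$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(r)/r\to\infty$ as $r\to0$. Let $X_\omega$ be the space of nondecreasing $f:[0,1]\to[0,1]$ with $|f(x)-f(y)|\le\omega(|x-y|)$. It is complete in the uniform metric. Call $f$ \emph{regular} if it is smooth and, for some $t>0$,
$$t\le f\le1-t,\qquad t\le f'\le1/t,\qquad |f(x)-f(y)|\le(1-t)\,\omega(|x-y|).$$
Regular functions are dense. Indeed, extend $f\in X_\omega$ by constants, mollify, and replace the result $\tilde f$ by $(1-3t)\tilde f(x)+t+tx$ with $t$ small, noting that $r\le\omega(r)$. Hence $\{f:f(a)<f(b)\}$ is open and dense whenever $a<b$, and the strictly increasing functions are residual in $X_\omega$.

We approximate a regular $f$ in two ways. An \emph{arc approximation} $f_m$ is obtained by replacing the graph over each $[j/m,(j+1)/m]$ by a circular arc with the same endpoints, of such large radius that its slopes lie in $(0,2/t]$. A \emph{staircase} $f_m$ is given by numbers $\delta>0$, $x_1,\dots,x_{m-1}$ and $y_0,\dots,y_{m-1}$ satisfying
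\begin{equation}\label{stair}
\Big|x_j-\frac jm\Big|+\delta\le\frac1{10m},\qquad \Big|y_j-f\Big(\frac jm\Big)\Big|\le\frac t{2m},\qquad \omega(\delta)\ge\frac2{tm}.
\end{equation}
It is the continuous function which passes linearly from $y_{j-1}$ to $y_j$ on the step $[x_j,x_j+\delta]$, and is locally constant off the steps.

\begin{lemma}\label{approx}
In both cases $\|f_m-f\|_\infty\lesssim1/(tm)$, and $f_m\in X_\omega$ for large $m$.
\end{lemma}
\begin{proof}
The first claim follows from $f'\le1/t$. For a staircase we have $0\le y_j-y_{j-1}\le2/(tm)\le\omega(\delta)$. So in both cases $f_m$ is nondecreasing, with values in $[0,1]$ for large $m$.

Consider the increment of $f_m$ on an interval of length $r$. If $r\ge1/(2m)$, it is at most $(1-t)\omega(r)+O(1/(tm))$. This is at most $\omega(r)$ because $m\,\omega(1/(2m))\to\infty$. Let $r<1/(2m)$. For an arc approximation the increment is at most $2r/t\le\omega(r)$. For a staircase the interval meets at most one step, so by concavity the increment is at most $\omega(\delta)\min(1,r/\delta)\le\omega(r)$.
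\end{proof}

The next lemma shows that finitely many circles can always be ignored.

\begin{lemma}\label{baire}
Let $h$ be a gauge with $h(r)/r\to0$, and let $\Gamma_f$ be a compact set depending continuously on $f\in X_\omega$. Suppose that for every $\eps>0$ there is a dense set of pairs $(f,S)\in X_\omega\times\mathcal S$ for which $\Gamma_f$ is covered by finitely many circles and a compact set $E$ with $\cH^h_\infty(SE)<\eps$. Then $\cH^h(S\Gamma_f)=0$ for a residual set of pairs $(f,S)$.
\end{lemma}
\begin{proof}
The condition $\cH^h_\infty<\eps$ is open on compact sets. Let $\Sigma$ be a circle with center $p$, let $S\in\mathcal S$ and $\eta>0$. The set
$$S'=\{g+u:\ g\in S,\ |u|\le\eta,\ g(p)+u\in\eta\Z^2\}$$
belongs to $\mathcal S$ and is within $\eta$ of $S$. Also $S'\Sigma$ is a finite union of circles, so it is $\cH^h$-null. Thus $\{S:\cH^h(S\Sigma)=0\}$ is a dense $G_\delta$ set.

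Given a pair as in the hypothesis, we can therefore perturb $S$ so that the images of all the circles become $\cH^h$-null while $\cH^h_\infty(SE)<\eps$ persists. So the open set $\{(f,S):\cH^h_\infty(S\Gamma_f)<\eps\}$ is dense. Intersect these sets over $\eps=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves} (i)]
Take $\omega(r)=r^s$ if $0<s<1$, take $\omega(r)=r\log(e/r)$ if $s=1$, and take $\omega(r)=2/\log(e^2/r)$ if $s=0$. Let $\Gamma_f$ be the graph of $f$. Arc approximations verify the hypothesis of Lemma \ref{baire} with $E=\emptyset$. It remains to show that $df$ is singular and has dimension $s$ for a residual set of $f$.

Let $V_n$ be the set of $f$ for which there are finitely many disjoint closed intervals $I_j$ with
$$df\Big([0,1]\setminus\bigcup I_j\Big)<2^{-n},\qquad\sum_j\big(|I_j|+|I_j|^{s+1/n}\big)<2^{-n}.$$
This set is open. For regular $f$, take the staircase with $x_j=j/m$, $y_j=f(j/m)$ and $\omega(\delta)=2/(tm)$. Both $m\delta$ and $m\delta^{s+1/n}$ tend to $0$ as $m\to\infty$. So \eqref{stair} holds and $f_m\in V_n$ for large $m$, and $V_n$ is dense.

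If $f\in\bigcap_n V_n$, the upper limit of the corresponding unions of intervals carries $df$, is Lebesgue null, and has dimension at most $s$. Since $df(I)\le\omega(|I|)$ for all intervals $I$, sets of dimension less than $s$ are $df$-null.
\end{proof}

For part (ii) we apply staircases to the curvature. The steps are not circular arcs, so we need motions which compress them as well.

\begin{lemma}\label{lattice}
Let $S\in\mathcal S$ and $\eta>0$. For every large $n$ there is $S_n\in\mathcal S$ within $\eta$ of $S$ with the following properties, where $\delta=n^{-6}$.
\begin{enumerate}[label=(\roman*)]
\item For $|z|\le3$, the set $S_nD(z,2\delta)$ is covered by $O(n^6)$ discs of radius $\delta$.
\item If $|z|\le2$ and $Q$ exceeds an absolute constant, there is $z'$ with $|z'-z|\lesssim1/Q$ such that $S_nD(z',2\delta)$ is covered by $O(Qn^5)$ discs of radius $\delta$.
\end{enumerate}
\end{lemma}
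\begin{proof}
For $k\in\mathbb R^3$ put
$$a(k)=(1+n^{-2})k_1+(1+n^{-1})k_2+k_3,\qquad b(k)=(1+n^{-2})k_1+i(1+n^{-1})k_2.$$
Let $\Lambda=\Z^3\cap[-2n,2n]^3$. For $k\in\Lambda$ define $g_k(z)=\exp(in^{-4}a(k))z-in^{-4}b(k)$. This motion is within $O(n^{-3})$ of the identity, and
\begin{equation}\label{lin}
g_k(z)=z+in^{-4}\big(a(k)z-b(k)\big)+O(\delta)\qquad(|z|\le3).
\end{equation}
Since $a(k)=(k_1+k_2+k_3)+k_2/n+k_1/n^2$, the angles of the $g_k$ include all multiples of $\delta$ in $[0,n^{-3}]$.

Let $S_0\subset S$ consist of a fixed finite $\eta/2$-net of $S$ and of one motion of each angle $jn^{-3}$, $0\le j<2\pi n^3$. For large $n$ it has $O(n^3)$ elements. Let $S_n$ consist of the maps $z\mapsto g(g_k(e^{i\psi}z))$ with $g\in S_0$, $k\in\Lambda$ and $0\le\psi\le\delta$. Then $S_n\in\mathcal S$, it is within $\eta$ of $S$ for large $n$, and (i) holds.

For (ii), solve $a(\xi)=Q$, $b(\xi)=Qz$ in $\mathbb R^3$, and round $\xi$ to $l\in\Z^3$. Then $0<|l|\lesssim Q$, and $z'=b(l)/a(l)$ satisfies $|z'-z|\lesssim1/Q$. The linear map $k\mapsto a(k)z'-b(k)$ is constant on cosets of $\Z l$. Each coset meeting $\Lambda$ contains some $k\in\Lambda$ with $k+l\notin\Lambda$, so there are $O(Qn^2)$ such cosets. By \eqref{lin}, the points $g_k(z')$ lie in $O(Qn^2)$ discs of radius $\delta$. Multiplying by the size of $S_0$ gives (ii).
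\end{proof}

\begin{proof}[Proof of the rest of Theorem \ref{curves}]
Let $\omega(r)=r^\alpha$ with $0<\alpha<1$. Let $\Gamma_f$ be the curve of length $1$ which starts at $0$ in the direction $1$ and has curvature $1+f(x)$ at arc length $x$. Its tangent turns by less than $\pi$, so it is a convex $C^{2,\alpha}$ arc.

We verify the hypothesis of Lemma \ref{baire}. Fix a regular $f$, a set $S\in\mathcal S$ and $\eta>0$. Take $S_n$ and $\delta$ from Lemma \ref{lattice}. Put $m=\lceil2\delta^{-\alpha}/t\rceil$ and $Q=Lm^3$, where $L$ is large and depends only on $t$.

We build a $C^1$ curve out of $m$ circular arcs, starting at $0$ in the direction $1$. At stage $j=0,\dots,m-1$, consider the continuation with curvature $1+f(j/m)$ and length $1/m$. Let $z_{j+1}$ be the point which Lemma \ref{lattice} (ii) assigns to its endpoint. We use instead the arc with the same initial point and tangent which ends at $z_{j+1}$.

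An arc which leaves $0$ in the direction $1$ and ends at $\zeta$ has curvature $2\operatorname{Im}\zeta/|\zeta|^2$ and length $|\zeta|\arg\zeta/\sin(\arg\zeta)$. For $|\zeta|\simeq1/m$ and $|\arg\zeta|\le1$, these functions have gradients $O(m^2)$ and $O(1)$. So our arc has length $1/m+O(m^{-3})$ and curvature $1+y_j$, where $|y_j-f(j/m)|\lesssim1/(Lm)$. The curve reaches $z_j$ at arc length $x_j=j/m+O(m^{-2})$. Lengthen or shorten the last arc to make the total length $1$.

For large $n$ these numbers satisfy \eqref{stair}. Let $f_m$ be their staircase. The curvatures of $\Gamma_{f_m}$ and of the curve just built differ by at most $\delta$ in $L^1$. Hence their parametrizations differ by at most $\delta$ everywhere. Off the steps, $\Gamma_{f_m}$ consists of circular arcs. So it is covered by finitely many circles and $E=\bigcup_{j=1}^{m-1}D(z_j,2\delta)$. By Lemma \ref{lattice},
$$\cH^h_\infty(S_nE)\lesssim m\min(Qn^5,n^6)\,h(\delta)\le C_t\min\big(\delta^{-4\alpha-5/6},\,\delta^{-1-\alpha}\big)h(\delta).$$
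If $\alpha=1/24$, this is at most $C_th(\delta)/\delta$, which tends to $0$. For general $\alpha$ it tends to $0$ if we choose $h(r)=r^{1+\alpha}/\log(2+1/r)$. In both cases Lemmas \ref{approx} and \ref{baire} give a strictly increasing $f$ and a set $S$ with $\cH^h(S\Gamma_f)=0$.
\end{proof}

\section{Construction of the Besicovitch Set from Annuli}
In Theorem \ref{main} it is clear that (ii) implies (i). Here we show that (iii) implies (ii).

Choose inductively $\eps_n\le2^{-n}$ and a nonempty $\eps_n$-admissible family $\mathcal A_n$ which covers $\Gamma$ up to length $\eps_n$. We take $\eps_{n+1}$ smaller than $\eps_n$ and smaller than every width in $\mathcal A_n$. Let $\Gamma'$ be the set of points of $\Gamma$ covered by $\mathcal A_n$ for infinitely many $n$. By the Borel--Cantelli lemma, $\cH^1(\Gamma\setminus\Gamma')=0$.

List each $\mathcal A_n$ in order of decreasing width, and cut the list into maximal blocks of consecutive annuli with a common center. Number the blocks of $\mathcal A_1,\mathcal A_2,\dots$ consecutively. Let $p_m$ be the center and $\eta_m$ the least width in the $m$th block, and put $\eta_0=1$. If this block belongs to $\mathcal A_n$, then every width $w$ in it satisfies
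\begin{equation}\label{gap}
w^{\eps_n}\le\eta_{m-1}.
\end{equation}
This follows from \eqref{A1} for the first block of $\mathcal A_n$, and from \eqref{A3} for the others. Since also $\eta_1\le1/4$, we have $\eta_m\le\eta_{m-1}/2$ for all $m$.

For each $\theta$, put $v^0_\theta=0$ and choose $v_\theta^m$ inductively so that
$$e^{i\theta}p_m+v^m_\theta\in\eta_{m-1}\Z^2,\qquad|v^m_\theta-v^{m-1}_\theta|\le\eta_{m-1}.$$
Then $|v_\theta^m|\le2$, and the limit $v_\theta$ satisfies $|v_\theta-v^m_\theta|\le2\eta_m$. Define
$$B=\bigcup_{\theta\in\T}(e^{i\theta}\Gamma'+v_\theta).$$

\begin{lemma}
The $\Gamma'$-Besicovitch set $B$ has dimension $1$.
\end{lemma}
\begin{proof}
Let $A=A(p_m,R,w)\in\mathcal A_n$ lie in the $m$th block. For every $\theta$ we have $e^{i\theta}A+v_\theta\subset A(q,R,3w)$ for some $q\in\eta_{m-1}\Z^2$ with $|q|\le|p_m|+2$. By \eqref{A2} and \eqref{gap} there are $O(w^{-4\eps_n})$ such $q$, and each $A(q,R,3w)$ is covered by $O(w^{-1-\eps_n})$ open discs of diameter $w$. Let $d>1$. If $N$ is so large that $1+6\eps_N\le d$, then \eqref{A1} gives
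$$\cH^d_\infty(B)\lesssim\sum_{n\ge N}\ \sum_{A(p,R,w)\in\mathcal A_n}w^{d-1-5\eps_n}\le\sum_{n\ge N}\eps_n.$$
Letting $N\to\infty$ shows $\dim B\le d$. Also $\dim B\ge1$, since $\cH^1(\Gamma')>0$.
\end{proof}

\section{Structure of the Motions at One Scale}\label{one}
For the converse, we show that motions which compress a $1$-dimensional measure must nearly agree at some point. This point will be the center of our annuli.

Throughout this section $K\ge2$ and $0<\delta\le K^{-2}$. We assume the following.
\begin{itemize}
\item $\mu$ is a Borel probability measure with $\mu(D(x,r))\le Kr$ for all $x$ and all $r\ge\delta$.
\item $\Theta\subset\T$ is Borel, and $g_\theta(z)=e^{i\theta}z+v_\theta$ for $\theta\in\Theta$, where $v$ is Borel and $|v_\theta|\le K$.
\item $Y$ is a union of at most $K/\delta$ squares of the grid of side $\delta$.
\end{itemize}
The set $\{\theta:|e^{i\theta}-1|\le r\}$ has measure at most $r/2$. Consequently
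\begin{equation}\label{arc}
\big|\{\theta:|e^{i\theta}p-q|\le r\}\big|\le r/|p|\qquad(p,q\in\C,\ p\neq0).
\end{equation}
For $\theta,\theta+t\in\Theta$ we write $W(\theta,t)=e^{-i\theta}(v_{\theta+t}-v_\theta)$.

\begin{lemma}\label{fourier}
Suppose that $\int_\Theta\mu(g_\theta^{-1}Y)\,d\theta\ge1/K$. Then there is a Borel function $u:\T\to\C$ such that $|W(\theta,t)-u(t)|\lesssim K^{20}\delta$ for a set of pairs $(\theta,t)$ of measure $\gtrsim K^{-8}$.
\end{lemma}
\begin{proof}
For $0<L\le1/\delta$ we have
\begin{equation}\label{energy}
\int_{|\xi|\le L}|\widehat\mu|^2\lesssim\int|\widehat\mu(\xi)|^2e^{-\pi|\xi|^2/L^2}d\xi=L^2\iint e^{-\pi L^2|x-y|^2}d\mu(x)\,d\mu(y)\lesssim KL.
\end{equation}
Fix a Schwartz function $\chi\ge0$ which is at least $1$ on $[-1,1]^2$, with $\widehat\chi$ supported in the unit disc. Put $F(y)=\sum_j\chi((y-y_j)/\delta)$, where the $y_j$ are the centers of the squares of $Y$. Then $1_Y\le F\lesssim1$ and $\|F\|_2^2\lesssim\|F\|_1\lesssim K\delta$. The measure $\sigma=\int_\Theta(g_\theta)_*\mu\,d\theta$ satisfies $\int F\,d\sigma\ge1/K$. By Parseval and Cauchy--Schwarz,
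\begin{equation}\label{large}
\int_{|\xi|\le1/\delta}|\widehat\sigma|^2\gtrsim K^{-3}\delta^{-1}.
\end{equation}

Let $T_R$ be the operator on $L^2(\T)$ with kernel
$$k(\varphi,\psi)=1_\Theta(\varphi-\psi)\exp\big(-2\pi iR\langle e^{i\varphi},v_{\varphi-\psi}\rangle\big).$$
It has norm at most $1$, and it maps $\psi\mapsto\widehat\mu(Re^{i\psi})$ to $\varphi\mapsto\widehat\sigma(Re^{i\varphi})$. By \eqref{energy}, if $c_0$ is a small absolute constant, the frequencies $|\xi|\le c_0K^{-4}/\delta$ contribute at most half of the integral in \eqref{large}. Applying \eqref{energy} with $L=1/\delta$ to the remaining frequencies, we find $R\ge c_0K^{-4}/\delta$ with $\|T_R\|^2\gtrsim K^{-4}$. Hence
$$K^{-8}\lesssim\|T_R^*T_R\|_{HS}^2=\int_{\T^4}k(\varphi,\psi)\,\overline{k(\varphi,\psi')}\;\overline{k(\varphi',\psi)}\,k(\varphi',\psi').$$
Substitute $\varphi=\psi+\theta$, $\varphi'=\psi+\theta'$ and $\psi'=\psi-t$. The integrand vanishes unless $\theta$, $\theta+t$, $\theta'$ and $\theta'+t$ all lie in $\Theta$. In that case it equals
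$$\exp\big(2\pi iR\langle e^{i\psi},W(\theta,t)-W(\theta',t)\rangle\big).$$
Its integral in $\psi$ is the Bessel function $J_0(2\pi R|W(\theta,t)-W(\theta',t)|)$. Since $|J_0(x)|\le\min(1,x^{-1/2})$, for every $\rho>0$ we obtain
$$K^{-8}\lesssim\big|\{(\theta,\theta',t):|W(\theta,t)-W(\theta',t)|\le\rho\}\big|+(R\rho)^{-1/2}.$$
If $\rho$ is a large absolute multiple of $K^{20}\delta$, the last term can be absorbed. By Fubini we may fix a suitable $\theta'$. Put $u(t)=W(\theta',t)$ where this is defined, and $u(t)=0$ elsewhere.
\end{proof}

We now solve this approximate functional equation.

\begin{lemma}\label{equation}
Let $u$ be Borel, and suppose that $|W(\theta,t)-u(t)|\le\rho$ for a set of pairs of measure at least $\eta>0$. Then there are $p,q\in\C$ such that $|g_\theta(p)-q|\lesssim\eta^{-48}\rho$ on a subset of $\Theta$ of measure $\gtrsim\eta^{48}$.
\end{lemma}
\begin{proof}
For $\theta\in\Theta$ let
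$$N(\theta)=\{\varphi\in\Theta:|v_\varphi-v_\theta-e^{i\theta}u(\varphi-\theta)|\le\rho\}.$$
Put $\beta=\eta^5/256$, and call $(\theta,\theta')$ \emph{poor} if $|N(\theta)\cap N(\theta')|<\beta$. Let $P$ be the set of poor pairs and $E_\varphi=\{\theta:\varphi\in N(\theta)\}$. By Fubini,
$$\int|P\cap(E_\varphi\times E_\varphi)|\,d\varphi\le\beta.$$
Also $|E_\varphi|\ge\eta/2$ for a set of $\varphi$ of measure at least $\eta/2$. So some $E=E_\varphi$ satisfies $|E|\ge\eta/2$ and $|P\cap(E\times E)|\le2\beta/\eta=\eta^4/128$.

Consider the triples $(\theta,s,t)$ for which the parallelogram $\theta,\ \theta+t,\ \theta+s+t,\ \theta+s$ has all its vertices in $E$. Their measure is $\int|E\cap(E-t)|^2dt\ge|E|^4\ge\eta^4/16$. Those with a poor side have measure at most $4\eta^4/128$. So the ones with no poor side have measure at least $\eta^4/32$.

Let $U(r,t)=u(r)-e^{it}u(r-t)$. If $\theta+r\in N(\theta)\cap N(\theta+t)$, subtracting the two defining inequalities gives $|W(\theta,t)-U(r,t)|\le2\rho$. When $(\theta,\theta+t)$ is not poor, this holds for a set of $r$ of measure at least $\beta$. Apply this to the four sides. By Fubini there are $r_1,\dots,r_4$ and a set $\Omega$ of triples, of measure at least $\zeta=\beta^4\eta^4/32\simeq\eta^{24}$, on which the four numbers
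$$W(\theta,t)-u_1(t),\quad W(\theta+t,s)-u_2(s),\quad W(\theta,s)-u_3(s),\quad W(\theta+s,t)-u_4(t)$$
have modulus at most $2\rho$. Here $u_j=U(r_j,\cdot)$. From the identity
$$W(\theta,t)+e^{it}W(\theta+t,s)=W(\theta,s+t)=W(\theta,s)+e^{is}W(\theta+s,t)$$
we get, on $\Omega$,
\begin{equation}\label{four}
\big|e^{-is}\big(u_1(t)+e^{it}u_2(s)-u_3(s)\big)-u_4(t)\big|\le8\rho.
\end{equation}

Fix $\theta$ for which the slice $\Omega_\theta$ has measure at least $\zeta$. By Cauchy--Schwarz, the triples $(s,s',t)$ with $(s,t),(s',t)\in\Omega_\theta$ have measure at least $\zeta^2$. Those with $|e^{is}-e^{is'}|\le\zeta^2$ have measure at most $\zeta^2/2$. So we can fix $s,s'$ with $|e^{is}-e^{is'}|>\zeta^2$ such that $(s,t),(s',t)\in\Omega_\theta$ for a set of $t$ of measure at least $\zeta^2/2$.

For these $t$, subtract the two instances of \eqref{four}. This eliminates $u_4(t)$ and gives
$$|u_1(t)-ae^{it}-b|\le16\zeta^{-2}\rho,$$
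where $a$ and $b$ do not depend on $t$. Therefore
$$|v_{\theta+t}-ae^{i(\theta+t)}-v_\theta-be^{i\theta}|\le18\zeta^{-2}\rho.$$
This is the claim at the angles $\theta+t$, with $p=-a$ and $q=v_\theta+be^{i\theta}$.
\end{proof}

Iterating these two lemmas accounts for nearly all pairs $(\theta,x)$ with $g_\theta(x)\in Y$. Sets of such pairs are measured with $d\theta\,d\mu$.

\begin{lemma}\label{decomp}
There is an absolute constant $C_1\ge1$ with the following property. There are at most $K^{C_1}$ disjoint Borel sets $\Theta_l\subset\Theta$, points $p_l,q_l$, and sets $Z_l\subset\C$, such that
\begin{enumerate}[label=(\roman*)]
\item $|p_l|\le K^{C_1}$, and $|g_\theta(p_l)-q_l|\le K^{C_1}\delta$ for $\theta\in\Theta_l$;
\item $Z_l$ is a union of at most $K^{C_1}$ annuli with center $p_l$ and width at most $K^{C_1}\delta$;
\item the set $\{(\theta,x):g_\theta(x)\in Y\}\setminus\bigcup_l(\Theta_l\times Z_l)$ has measure at most $3/K$.
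\end{enumerate}
\end{lemma}
\begin{proof}
Since $K\ge2$, absolute constants can be absorbed into powers of $K$. If $\int_\Theta\mu(g_\theta^{-1}Y)\,d\theta\ge1/K$, Lemmas \ref{fourier} and \ref{equation} give $p_1,q_1$ and $\Theta_1\subset\Theta$ with
$$|\Theta_1|\ge K^{-C_0},\qquad|g_\theta(p_1)-q_1|\le\rho:=K^{C_0}\delta\quad(\theta\in\Theta_1),$$
where $C_0$ is absolute. By \eqref{arc}, $|p_1|\le K^{C_0}(K+\rho)$. Remove $\Theta_1$ from $\Theta$ and repeat. After at most $K^{C_0}$ steps, the remaining angles contribute less than $1/K$ to (iii).

Fix $l$. Call a radius $r\ge K^{-2}$ \emph{heavy} if
$$\big|\{\varphi:q_l+re^{i\varphi}\in Y(\rho)\}\big|\ge K^{-C_0-1}.$$
Let $r_1,\dots,r_N$ be heavy radii more than $\rho$ apart. Integrating in polar coordinates about $q_l$ over the intervals $[r_j,r_j+\rho]$ gives
$$N\rho K^{-C_0-3}\lesssim|Y(2\rho)|\lesssim K\rho^2/\delta,$$
so $N\lesssim K^{2C_0+4}$. Take a maximal such collection and put $Z_l=\bigcup_jA(p_l,r_j,\rho)$. Then (i) and (ii) hold for a suitable $C_1$.

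If $\theta\in\Theta_l$ and $g_\theta(x)\in Y$, then $q_l+e^{i\theta}(x-p_l)\in Y(\rho)$. If $x\notin Z_l$ and $|x-p_l|\ge K^{-2}$, the radius $|x-p_l|$ is not heavy, so such $\theta$ have measure less than $K^{-C_0-1}$. Summed over $l$, these pairs contribute at most $1/K$. The remaining pairs contribute at most $\sum_l|\Theta_l|\,\mu(D(p_l,K^{-2}))\le1/K$.
\end{proof}

\section{Dimension of \texorpdfstring{$\Gamma$}{Gamma}-Besicovitch Sets}
We now compare the centers obtained at different scales. Fix $0<\eps<1$ and put
$$\gamma=\eps/20,\qquad\tau=\gamma/C_1.$$
Let $\mu$ be a Borel probability measure with
\begin{equation}\label{frost}
\mu(D(x,r))\le C_\mu r^{1-\tau/2}\qquad(x\in\C,\ 0<r\le1).
\end{equation}
Let $B$ be a Borel set such that, for every $\theta$, some $v$ satisfies $e^{i\theta}x+v\in B$ for $\mu$-almost every $x$. The set of such pairs $(\theta,v)$ is Borel, so the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a Lebesgue measurable choice $v_\theta$. Fix a Borel set $\Theta$ of positive measure on which $v$ is Borel and bounded, and put $g_\theta(z)=e^{i\theta}z+v_\theta$.

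Suppose that for each $k\ge k_0$ we are given a union $Y_k$ of at most $2^{(1+\tau)k}$ dyadic squares of side $2^{-k}$. If $k_0$ is large in terms of $\eps$, $C_\mu$ and $\sup_\Theta|v|$, then Lemma \ref{decomp} applies with $\delta=2^{-k}$ and $K=2^{\tau k}$. Note that $K^{C_1}=2^{\gamma k}$. Denote the resulting objects by $\Theta_{k,l}$, $p_{k,l}$, $q_{k,l}$, $Z_{k,l}$. Let $N_k$ be the set in part (iii) of the lemma, which has measure at most $3\cdot2^{-\tau k}$.

Let $\mathcal K(\theta)$ be the set of $k$ for which $\theta$ lies in some $\Theta_{k,l}$. For such $k$, write $p_k(\theta)=p_{k,l}$ and $Z_k(\theta)=Z_{k,l}$. Let $\Theta_k^*$ be the set of $\theta$ for which $k\in\mathcal K(\theta)$ and
$$|p_k(\theta)-p_{k'}(\theta)|>2^{-k/2}\quad\text{for some }k'\in\mathcal K(\theta)\text{ with }k<k'\le k/\eps.$$

\begin{lemma}\label{conflict}
We have $|\Theta_k^*|\le2\eps^{-1}k\,2^{-k/3}$.
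\end{lemma}
\begin{proof}
If $\theta\in\Theta_{k,l}\cap\Theta_{k',l'}$ with $k'>k$, then
$$|e^{i\theta}(p_{k,l}-p_{k',l'})-(q_{k,l}-q_{k',l'})|\le2\cdot2^{-(1-\gamma)k}.$$
When $|p_{k,l}-p_{k',l'}|>2^{-k/2}$, such $\theta$ have measure at most $2\cdot2^{-(1/2-\gamma)k}$ by \eqref{arc}. There are at most $\eps^{-1}k\,2^{\gamma k}2^{k/20}$ choices of $(k',l,l')$. Finally $2\gamma+1/20-1/2<-1/3$.
\end{proof}

For $\Gamma$ as in Theorem \ref{main} we use the following measure. By the upper density theorem \cite[Theorem 6.2]{Ma}, almost all of $\Gamma$ is covered by the Borel sets
$$F_m=\{x\in\Gamma:\cH^1(\Gamma\cap D(x,r))\le mr\text{ for all }r>0\}.$$
Let $\mu_\Gamma$ be the normalization of $\sum_m2^{-m}\cH^1|_{F_m}$. It satisfies \eqref{frost}, and it has the same null sets as $\cH^1|_\Gamma$.

\begin{proof}[Proof that (i) implies (iii) in Theorem \ref{main}]
Take $\mu=\mu_\Gamma$. Let $B$ be an almost $\Gamma$-Besicovitch set with $\dim B<1+\tau$. Enlarging $B$, we may assume that it is Borel. Choose $\eta>0$ such that $\mu(E)\le3\eta$ implies $\cH^1(\Gamma\cap E)\le\eps$. Choose $R_0$ with $\mu(D(0,R_0))\ge1-\eta$.

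Let $k_0$ be large. Cover $B$ by dyadic squares whose sides $\ell_j$ satisfy $\ell_j\le2^{-k_0}$ and $\sum\ell_j^{1+\tau}\le1$. Let $Y_k$ be the union of those of side $2^{-k}$. Our bounds for $\Theta_k^*$ and $N_k$ are summable and do not depend on the cover. So for large $k_0$ there is $\theta\in\Theta\setminus\bigcup_k\Theta_k^*$ with
$$\mu\Big\{x:(\theta,x)\in\bigcup_kN_k\Big\}\le\eta.$$
Fix this $\theta$. For $\mu$-almost every $x$, the point $g_\theta(x)$ lies in some $Y_k$. Then either $(\theta,x)\in N_k$, or $k\in\mathcal K(\theta)$ and $x\in Z_k(\theta)$. Hence there is a finite set $\mathcal K\subset\mathcal K(\theta)$ with $\mu\big(\bigcup_{k\in\mathcal K}Z_k(\theta)\big)\ge1-2\eta$.

List $\mathcal K$ in increasing order, and cut it between consecutive elements $k<k'$ whenever $k'>k/\eps$. Let $k^*$ be the last element of the block containing $k$. Since $\theta$ lies in no $\Theta_j^*$,
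$$|p_k(\theta)-p_{k^*}(\theta)|\le\sum_{j\ge k}2^{-j/2}\le4\cdot2^{-k/2}.$$
So each annulus of $Z_k(\theta)$ is contained in the annulus with the same radius, center $p_{k^*}(\theta)$ and width $w_k=2^{-k/3}$. Keep those of the new annuli which meet $D(0,R_0)$. They cover a set of $\mu$-measure at least $1-3\eta$, and hence they cover $\Gamma$ up to length $\eps$.

We check that this family is $\eps$-admissible for large $k_0$. The sum in \eqref{A1} is at most $\sum_{k\ge k_0}2^{\gamma k}2^{-\eps k/3}\le\eps$. A retained annulus $A(p,R,w_k)$ has $|p|\le2^{\gamma k}+1$ and $R\le|p|+R_0+1$, which gives \eqref{A2}. Two annuli with different centers come from indices $k<k'$ in different blocks. Then $k'>k/\eps$, which gives \eqref{A3}.
\end{proof}

This completes the proof of Theorem \ref{main}. For packing dimension every scale is in use, so the center cannot change.

\begin{lemma}\label{packing}
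Let $\Gamma$ be as in Theorem \ref{main}, and let $B$ be an almost $\Gamma$-Besicovitch set with $\dim_PB<1+\tau$. Then there are $p\in\C$ and $\Gamma'\subset\Gamma$ of full length such that
$$\dim_P\{|x-p|:x\in\Gamma'\}\le2\gamma.$$
\end{lemma}
\begin{proof}
Take $\mu=\mu_\Gamma$. We may assume that $B$ is an increasing union of compact sets $B_m$ of upper box dimension less than $1+\tau$. Let $Y_k$ be the union of the dyadic squares of side $2^{-k}$ which meet $B_{m(k)}$. Here $m(k)\to\infty$ so slowly that there are at most $2^{(1+\tau)k}$ such squares for large $k$. Each point of $B$ then lies in $Y_k$ for all large $k$.

By the Borel--Cantelli lemma we can fix $\theta\in\Theta$ which lies in only finitely many $\Theta^*_k$, and such that $(\theta,x)$ lies in only finitely many $N_k$ for almost every $x$. Then $\mathcal K(\theta)$ contains all large $k$, and almost every $x$ lies in $Z_k(\theta)$ for all large $k$. Moreover $|p_k(\theta)-p_{k+1}(\theta)|\le2^{-k/2}$ for large $k$. So $p_k(\theta)$ converges to some $p$, with error at most $4\cdot2^{-k/2}$.

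The distances from $p$ to the points of $Z_k(\theta)$ therefore lie in at most $2^{\gamma k}$ intervals of length $10\cdot2^{-k/2}$. So the distances from $p$ to the points of $\bigcap_{k\ge n}Z_k(\theta)$ form a set of upper box dimension at most $2\gamma$. Take the union over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (i) and (ii)]
(i) A union of concentric circles with set of radii $E$ is a locally Lipschitz image of $\T\times E$. This gives the ``if'' part.

Conversely, if $\dim_PB=1$ then Lemma \ref{packing} applies for every $\eps$, and it suffices to show that $p$ does not depend on $\eps$. Suppose that two points $p\ne p'$ occur. The map $x\mapsto(|x-p|,|x-p'|)$ sends a subset of $\Gamma$ of full length into a product of two sets of packing dimension at most $1/10$. This map is locally bi-Lipschitz off the line through $p$ and $p'$, and piecewise bi-Lipschitz on that line. So the subset has dimension at most $1/5$, a contradiction.

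(ii) From now on fix $\eps=1/2$, so that $\gamma=1/40$, and define $c=\tau/2$. Suppose that $\dim_PB<1+c$. The function $x\mapsto|x-p|$ given by Lemma \ref{packing} is Lipschitz, so it maps all of $\Gamma$ to a Lebesgue null set. If $\Gamma$ is a curve, this image is connected and hence is a point, so $\Gamma$ lies on a circle. If $\Gamma$ has parallel tangents, the area formula shows that $x-p$ is orthogonal to the common tangent direction for almost every $x\in\Gamma$. Then almost all of $\Gamma$ lies on a line orthogonal to its tangents, which is impossible.

Finally, suppose that $B$ has $\sigma$-finite length. Then $B\subset B'\cup B''$, where $B'$ is a countable union of Lipschitz curves and $B''$ is purely unrectifiable \cite[Theorem 15.6]{Ma}. Every copy of $\Gamma$ meets $B''$ in length zero. So $B'$ is an almost $\Gamma$-Besicovitch set of packing dimension $1$, which we have just excluded.
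\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (iii)]
Here constants may depend on $\Gamma$. Let $z$ be the arc length parametrization, $\kappa$ the curvature, and $\alpha=1-c>3/4$. We first find a compact interval $I$, on which $z$ is bi-Lipschitz and $\kappa\ne0$, and a probability measure $\nu$ on $I$, such that
\begin{align}
\nu\{x:\kappa(x)\in J\}&\lesssim|J|&&\text{for every interval }J,\label{k1}\\
|\kappa(x)-\kappa(y)|&\lesssim|x-y|^\alpha&&\text{for $\nu$-almost every $x$ and every }y\in I.\label{k2}
\end{align}
In the H\"older case, take a short $I$ on which $\kappa$ is nonzero and non-constant. Let $\nu$ be the image of normalized Lebesgue measure on $\kappa(I)$ under $t\mapsto\min\{x\in I:\kappa(x)=t\}$. In the absolutely continuous case, $\kappa\kappa'\ne0$ on a set of positive measure. So there are a short $I$ and a set $F\subset I$ of positive measure with $|\kappa(x)-\kappa(y)|\simeq|x-y|$ for $x\in F$ and $y\in I$. Let $\nu$ be normalized Lebesgue measure on $F$. In both cases we may assume $\kappa>0$ on $I$.

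Put $\mu=z_*\nu$. By \eqref{k1} and \eqref{k2} we have $\mu(D(x,r))\lesssim r^\alpha$, which is \eqref{frost}. We claim that every annulus $A=A(p,R,w)$ with $w$ small satisfies
\begin{equation}\label{ann}
\mu(A)\lesssim w^{1/10}.
\end{equation}
Let $\ell=w^{1/5}$. Cut $z(I)$ into $O(1/\ell)$ arcs of length at most $\ell$, and ignore the $\mu$-null ones. If the intersection of an arc with $A$ does not contain three points at mutual distances at least $\ell^2$, it is covered by two discs of radius $\ell^2$. Such arcs contribute $O(\ell^{2\alpha-1})$ to $\mu(A)$.

Consider an arc which does have three such points. Write it as a graph over one of its tangents, so that the slopes are $O(\ell)$. By \eqref{k2} and the mean value theorem for second divided differences, the circle through the three points has curvature $\kappa(x)+O(\ell^\alpha)$, for every $z(x)$ on the arc. The curvature of the circle through $a,b,d$ is $2\sin(\angle abd)/|a-d|$. Moving our points by at most $w$ onto the circle $|y-p|=R$ therefore changes it by $O(w/\ell^4)=O(\ell)$. So $\kappa=1/R+O(\ell^\alpha)$ on all such arcs, and by \eqref{k1} their total measure is $O(\ell^\alpha)$. This proves \eqref{ann}.

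Suppose now that $B$ is a $\Gamma$-Besicovitch set with $\dim B<1+c$. We may assume that it is Borel. Define $Y_k$, $k\ge k_0$, from a cover of $B$ as in the proof of Theorem \ref{main}. By Lemma \ref{decomp} and \eqref{ann},
$$|\Theta|\le\sum_{k\ge k_0}\int_\Theta\mu(g_\theta^{-1}Y_k)\,d\theta\lesssim\sum_{k\ge k_0}\big(2^{-\tau k}+2^{\gamma k}2^{-(1-\gamma)k/10}\big).$$
Since $\gamma=1/40$, the right side tends to $0$ as $k_0\to\infty$. This contradicts $|\Theta|>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{D} R. O. Davies, \emph{Some remarks on the Kakeya problem}, Proc. Cambridge Philos. Soc. 69 (1971), 417--421.
\bibitem{ACH} I. Altaf, M. Cs\"ornyei and K. H\'era, \emph{Hausdorff dimension of Besicovitch sets of Cantor graphs}, arXiv:2208.12687.
\bibitem{CC} A. Chang and M. Cs\"ornyei, \emph{The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets}, arXiv:1609.01649.
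\bibitem{Z} J. Zahl, \emph{On the Wolff circular maximal function}, Illinois J. Math. 56 (2012).
\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb R^3$}, arXiv:2207.02259.
\bibitem{A} I. Altaf, \emph{A one-dimensional planar Besicovitch-type set}, arXiv:2412.11190.
\bibitem{Ko} T. W. K\"orner, \emph{Besicovitch via Baire}, Studia Math. 158 (2003).
\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, arXiv:1701.01405.
\bibitem{BFK} J. Bell, E. Fleissner-Kates and T. Keleti, \emph{Typical Kakeya-type sets and their typical code sets}, arXiv:2610.37419.
\bibitem{KM} R. Kaufman and P. Mattila, \emph{Hausdorff dimension and exceptional sets of linear transformations}, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975).
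\bibitem{Mu} B. Murphy, \emph{Group action combinatorics}, arXiv:1907.13569.
\bibitem{MP} S. Mansfield and J. Passant, \emph{A structural theorem for sets with few triangles}, arXiv:2206.09740.
\bibitem{H} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\mathbb R^d$}, arXiv:1503.09043.
\bibitem{LV} E. Lindenstrauss and P. P. Varj\'u, \emph{Random walks in the group of Euclidean isometries and self-similar measures}, arXiv:1405.4426.
\bibitem{G} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998).
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\end{thebibliography}
\end{document}
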